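\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\av}{\mathrm{av}}
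\newcommand{\im}{\mathrm{Im}}
\newcommand{\lap}{\triangle}
\newcommand{\bs}{\backslash}

\begin{document}
\title[A short proof of quantum ergodicity]
{A short proof of quantum ergodicity for products of hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an irreducible compact quotient of a product of hyperbolic planes,
Kelmer proved that most joint eigenfunctions in a spectral window of unit
size equidistribute on the corresponding energy shell as the window moves
to infinity. We give a short proof, which bounds the quantum variance
directly by the $L^2$ norm of the test function. It needs neither
positivity of the micro local lifts nor a local Weyl law. It applies to
every smooth test function on $\Gamma\bs\PSL(2,\bbR)^d$, however the window
moves to infinity.
\end{abstract}

\maketitle

\section*{Introduction}
By the theorem of Shnirelman, Zelditch and Colin de Verdi\`ere
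\cite{Sh,Ze,CdV}, ergodicity of the geodesic flow of a compact manifold
forces most Laplace eigenfunctions to equidistribute in phase space. The
hypothesis fails for a quotient of a product of $d\geq2$ hyperbolic planes,
because the energy in each factor is conserved. Kelmer \cite{Ke} found the
right statement for irreducible compact quotients: most joint eigenfunctions
of the partial Laplacians equidistribute on the shell where these energies
take the values dictated by the eigenvalues.

His proof has the three classical steps. The micro local lifts are almost
invariant, they are almost positive, and they obey a local Weyl law. Most of
the work goes into the last step. It uses a quantization procedure, a
Paley--Wiener theorem for each weight, stationary phase estimates for
generalized spherical functions, an approximation of the sharp window by
holomorphic functions subject to a functional equation, and separate
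estimates for the exceptional eigenvalues.

In this paper we keep the first step and replace the other two by one
inequality, which bounds the variance by the $L^2$ norm of the test
function. Invariance makes the variance vanish on derivatives along a
diagonal flow, and ergodicity makes these derivatives dense among functions
of mean zero. The inequality may lose any constant factor, so the window
never has to be approximated. A crude majorant and a crude minorant are
enough, and their signs dispose of the exceptional eigenvalues. Both are
inserted in the pre-trace formula for a radial kernel. The local Weyl law
then comes out as a corollary.

\begin{rem}
The lift and its invariance identity are due to Zelditch \cite{Ze} and, for
products, to Lindenstrauss \cite{Li}; we rederive the identity. Bounding the
variance by a Hilbert--Schmidt norm is a familiar step, central to the work
on large graphs and large locally symmetric spaces \cite{ALM,LMS,BMMP}. Our
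scheme is closest to that of Anantharaman \cite{An}, who combines such a
bound on regular graphs with the vanishing of the variance on commutators.
Mean square bounds obtained from positivity are standard for automorphic
forms, see \cite{Iw,BR}. The eigenvalue count is known, see \cite{DKV} and
\cite[Appendix A]{Ke}. We reprove the half that we need, with a minorant of
the form (quadratic expression)$\times$(square), a device used for Ingham
type inequalities \cite{BKL}. Lutsko \cite{Lu} has announced, as work in
progress, a fixed window quantum ergodicity theorem on compact locally
symmetric spaces.
\end{rem}

\subsection*{Results}
Let $\Gamma$ be an irreducible co-compact lattice in
$\calG=\PSL(2,\bbR)^d$, possibly with torsion, and put $X=\Gamma\bs\bbH^d$
and $Y=\Gamma\bs\calG$. Fix an orthonormal basis $\{\phi_k\}$ of $L^2(X)$
with
\[
\lap_j\phi_k=-(\tfrac14+r_{k,j}^2)\phi_k,\qquad
r_{k,j}\in[0,\infty)\cup i(0,\tfrac12],\qquad 1\leq j\leq d,
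\]
where $\lap_j$ is the Laplacian of the $j$th factor. For
$\bfL\in[\frac12,\infty)^d$ put
\[
\calI(\bfL)=\{k\colon\norm{r_k-\bfL}_\infty\leq\tfrac12\},\qquad
N(\bfL)=\#\calI(\bfL).
\]
Since $L_j\geq\frac12$, the parameter $r_k$ is real for $k\in\calI(\bfL)$.
We write $S_k$ for the micro local lift of $\phi_k$. This is the
distribution on $Y$ called $S_{\phi_k}$ in \cite{Ke}, and its definition is
recalled in Section \ref{sLift}. Let $\av(a)=\vol(Y)^{-1}\int_Ya(g)dg$.

\begin{thm}\label{tMain}
We have $N(\bfL)>0$ for large $\norm{\bfL}$, and for every
$a\in C^\infty(Y)$,
\[
\lim_{\norm{\bfL}\to\infty}\frac1{N(\bfL)}\sum_{k\in\calI(\bfL)}
|S_k(a)-\av(a)|^2=0.
\]
\end{thm}

Some coordinates of $\bfL$ may stay bounded in this limit. For
$\bfE\in[0,1]^d$ with $\sum E_j=1$, the energy shell $\Sigma(\bfE)$ is the
quotient of $Y$ by the rotation groups of the factors with $E_j=0$. Its
normalized volume is the image of the normalized Haar measure. Thus
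functions on $\Sigma(\bfE)$ are special functions on $Y$, and Theorem
\ref{tMain} contains the main result of \cite{Ke}.

\begin{cor}[{\cite[Theorem 2]{Ke}}]
If $a\in C^\infty(\Sigma(\bfE))$, and $\norm{\bfL}\to\infty$ with
$(L_1^2,\ldots,L_d^2)/\norm{\bfL}^2\to\bfE$, then
\[
\frac1{N(\bfL)}\sum_{k\in\calI(\bfL)}
\Big|S_k(a)-\int_{\Sigma(\bfE)}a\,d\vol\Big|^2\longrightarrow0.
\]
\end{cor}

The Cauchy--Schwarz inequality turns Theorem \ref{tMain} into the local Weyl
law.

\begin{cor}[{\cite[Theorem 1]{Ke}}]
For every $a\in C^\infty(Y)$,
\[
\lim_{\norm{\bfL}\to\infty}\frac1{N(\bfL)}\sum_{k\in\calI(\bfL)}S_k(a)=\av(a).
\]
\end{cor}

For $a\in C^\infty(X)$ one has $S_k(a)=\int_Xa|\phi_k|^2dz$, so Theorem
\ref{tMain} also gives equidistribution on $X$.

\section{Background and Notation}
This section lists the standard facts that we use.

\subsection{The hyperbolic plane}
Every element of $G=\PSL(2,\bbR)$ is uniquely $p_zk_\theta$, where $p_z$ is
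upper triangular and takes $i$ to $z=x+iy$, and
$k_\theta=\left(\begin{smallmatrix}\cos\theta&\sin\theta\\
-\sin\theta&\cos\theta\end{smallmatrix}\right)$, $0\leq\theta<\pi$, runs over
the stabilizer $K$ of $i$. We use the Haar measure
$dg=\frac{dx\,dy}{y^2}\frac{d\theta}{\pi}$. Regard
\[
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
V=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
W=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\]
as left invariant vector fields, and put $E^\pm=H\pm iV$. Then
$W=\partial_\theta$ and
\begin{equation}\label{eLie}
[W,E^\pm]=\pm2iE^\pm,\qquad E^\mp E^\pm=\Omega+W^2\pm2iW.
\end{equation}
Here $\Omega=H^2+V^2-W^2$ is the Casimir operator. It is central, and acts
as $4\lap$ on right $K$-invariant functions (see \cite{La}).

On $\calG=G^d$ a subscript $j$ refers to the $j$th factor, and $\calK=K^d$.
Functions on $X$ are viewed as $\calK$-invariant functions on $Y$. The
formal adjoint of $E_j^\pm$ on $L^2(Y)$ is $-E_j^\mp$.

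\subsection{Irreducible lattices}
Irreducibility enters in two ways. First, if $1\neq\gamma\in\Gamma$, then
$\gamma_j\neq1$ for all $j$ \cite[Theorem 2]{Shi}. Second, by Moore's
theorem \cite[Theorem 2.2.6]{Zi}, right translation by
$A_j(t)=e^{tH_j}$ is an ergodic flow on $Y$ for each $j$.

\subsection{Fourier decomposition}
For $n\in\bbZ^d$ let $\calF_n$ be the space of $a\in C^\infty(Y)$ with
$W_ja=2in_ja$ for all $j$. By \eqref{eLie},
$E_j^\pm\calF_n\subset\calF_{n\pm e_j}$. Each $a\in C^\infty(Y)$ has an
orthogonal expansion $a=\sum_na_n$ with $a_n\in\calF_n$. It converges in
$C^\infty(Y)$, and $\sum_n\norm{a_n}_\infty<\infty$. For $\nu\in\bbZ^{d-1}$
we set
\[
\calV_\nu=\bigoplus_{m\in\bbZ}\calF_{(m,\nu)}\qquad\text{(finite sums)}.
\]
This space is preserved by $H_1=\frac12(E_1^++E_1^-)$.

\subsection{The spherical transform}\label{sSph}
For $r\in\bbR^d$ let $\pi_r$ be the unitary spherical principal series
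representation of $\calG$. It has a $\calK$-fixed unit vector $v_r$ with
$\Omega_jv_r=-(1+4r_j^2)v_r$, and
\[
\pr{\pi_r(g)v_r}{v_r}=\prod_j\omega_{r_j}(g_j),\qquad
\omega_t(g_j)=\frac1\pi\int_0^\pi\im(k_\theta g_ji)^{\frac12+it}d\theta.
\]
Clearly $|\omega_t|\leq1$. Moreover,
\begin{equation}\label{eRL}
\lim_{t\to\infty}\omega_t(g_j)=0\qquad\text{if }g_j\notin K.
\end{equation}
Indeed, $\log\im(k_\theta g_ji)$ is then a nonconstant real analytic
function of $\theta$. Take it as the new variable between its finitely many
critical points, and apply the Riemann--Lebesgue lemma.

Let $d\mu_1(t)=\frac1{2\pi}t\tanh(\pi t)dt$ on $[0,\infty)$, and let $\mu$
be the product measure on $[0,\infty)^d$. Call a function on $\bbC^d$
\emph{admissible of type $R$} if it is a finite sum of products
$\prod_j\int u_j(t)e^{ir_jt}dt$, where the $u_j$ are smooth, even and
supported in $[-R,R]$. This class is stable under multiplication by
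polynomials in $r_1^2,\ldots,r_d^2$.

Selberg's inversion formula (\cite[\S1.8]{Iw}, \cite[Theorem 4.2]{He}),
applied in each factor, says the following. If $h$ is admissible of type
$R$, then
\[
\kappa_h(g)=\int h(r)\pr{\pi_r(g)v_r}{v_r}d\mu(r)
\]
is smooth, bi-$\calK$-invariant and supported in the compact set
$B_R=\{g\colon\max_j\mathrm{dist}(g_ji,i)\leq R\}$. Furthermore
$\int_\calG\kappa_h(g')\phi(gg')dg'=h(r)\phi(g)$ for every joint
eigenfunction $\phi$ on $\bbH^d$ with parameter $r\in\bbC^d$.

\subsection{Conventions}
The hypotheses are symmetric in the $d$ factors, and some $L_j$ is large
whenever $\norm{\bfL}$ is. It therefore suffices to prove Theorem
\ref{tMain} in the limit $L_1\to\infty$, \emph{uniformly in}
$L_2,\ldots,L_d\geq\frac12$. All limits in $\bfL$ are meant in this sense.
Implied constants depend only on $\Gamma$ and on the indicated subscripts.
We abbreviate $\Pi(\bfL)=L_1\cdots L_d$.

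\section{Outline of proof}
Proposition \ref{pCount} shows that $N(\bfL)\gg\Pi(\bfL)$ for large $L_1$.
We may thus define a seminorm on $C^\infty(Y)$ by
\[
\sigma(a)=\limsup_{L_1\to\infty}
\Big(\frac1{N(\bfL)}\sum_{k\in\calI(\bfL)}|S_k(a)|^2\Big)^{1/2}.
\]
The theorem rests on three properties.

\smallskip\noindent
\textbf{1. (Boundedness)} For $k\in\calI(\bfL)$ we have $S_k(1)=1$ and
$|S_k(a)|\leq\sum_n\norm{a_n}_\infty$.

\smallskip\noindent
\textbf{2. (Invariance)} If $b\in\calV_\nu$, then $\sigma(H_1b)=0$.

\smallskip\noindent
\textbf{3. (Mean square bound)} If $a\in\calV_\nu$, then
$\sigma(a)\ll_\nu\norm{a}_2$.

\begin{proof}[\textbf{Proof of Theorem \ref{tMain}}]
We must show that $\sigma(a)=0$ when $\av(a)=0$. Each $a_n$ then has mean
zero, so by boundedness we may assume that $a\in\calF_n$ for one $n$. In
particular $a\in\calV_\nu$ for some $\nu$. By the other two properties,
\begin{equation}\label{eDist}
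\sigma(a)=\sigma(a-H_1b)\ll_\nu\norm{a-H_1b}_2
\qquad\text{for all }b\in\calV_\nu.
\end{equation}
Put $b_T=-\int_0^T(1-t/T)\,a\circ A_1(t)\,dt$. Integration by parts gives
\[
a-H_1b_T=\frac1T\int_0^Ta\circ A_1(t)\,dt,
\]
and this tends to $0$ in $L^2(Y)$ as $T\to\infty$, by the mean ergodic
theorem. The flow $A_1$ commutes with $K_2\times\cdots\times K_d$, so the
partial sums of the Fourier expansion of $b_T$ lie in $\calV_\nu$. They
converge to $b_T$ in $C^\infty(Y)$. Hence the right side of \eqref{eDist}
can be made arbitrarily small.
\end{proof}

Properties 1 and 2 are checked in Section \ref{sLift}, and property 3 in
Section \ref{sMean}. The lower bound for $N(\bfL)$ is proved in the
appendix, using only Sections \ref{sPre} and \ref{sWeight} and the
background above.

\section{Micro Local Lift}\label{sLift}
\subsection{Definition}
Let $\phi=\phi_k$ have real parameter $r=r_k$. If $f\in\calF_n$ and
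$\Omega_jf=-(1+4r_j^2)f$, then \eqref{eLie} gives
\begin{equation}\label{eLadder}
E_j^\mp E_j^\pm f=-\big(4r_j^2+(1\pm2n_j)^2\big)f,
\end{equation}
and hence $\|E_j^\pm f\|_2=|2ir_j+1\pm2n_j|\norm{f}_2$. It follows that the
relations
\begin{equation}\label{eRec}
\phi_{k,0}=\phi_k,\qquad
E_j^\pm\phi_{k,n}=(2ir_j+1\pm2n_j)\,\phi_{k,n\pm e_j}
\end{equation}
are consistent, and define unit vectors $\phi_{k,n}\in\calF_n$. Starting
from $v_r$, the same relations define orthonormal vectors $v_{r,n}$ in
$\pi_r$.

\begin{defn}
The micro local lift of $\phi_k$ is the distribution
\[
S_k(a)=\sum_{n\in\bbZ^d}\pr{a\,\phi_{k,n}}{\phi_k}
=\sum_{n\in\bbZ^d}\pr{a_n\phi_{k,-n}}{\phi_k}.
\]
\end{defn}

Property 1 is immediate from the second expression.

\subsection{Invariance}
Property 2 follows by linearity from the next proposition, since
$r_{k,1}\geq L_1-\frac12$ for $k\in\calI(\bfL)$.

\begin{prop}
If $b\in\calF_n$ and $r_k$ is real, then $r_{k,1}S_k(H_1b)=O_b(1)$.
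\end{prop}

\begin{proof}
Write $m=n_1$, $t=r_{k,1}$ and $E^\pm=E_1^\pm$. The operator $E^-E^+$ is
symmetric, so \eqref{eLadder} gives
\[
\pr{E^-E^+(b\,\phi_{k,-n})}{\phi_k}=-(4t^2+1)S_k(b).
\]
By the Leibniz rule, \eqref{eLadder} and \eqref{eRec}, the left side equals
\begin{multline*}
S_k(E^-E^+b)+(2it+1+2m)S_k(E^+b)+(2it+1-2m)S_k(E^-b)\\
-\big(4t^2+(1-2m)^2\big)S_k(b).
\end{multline*}
The terms in $t^2$ cancel, and those linear in $t$ add up to
$4itS_k(H_1b)$. The remaining terms are $O_b(1)$ by property 1.
\end{proof}

\section{A Mean Square Bound}\label{sMean}
\subsection{A pre-trace formula}\label{sPre}
Fix a relatively compact fundamental domain $\calD\subset\calG$ for
$\Gamma$, and a relatively compact open set $U\supset\calD$. The set
$\Gamma_R=\Gamma\cap UB_RU^{-1}$ is finite and contains $1$.

\begin{prop}\label{pPre}
Let $h$ be admissible of type $R$, and let $D$ be a left invariant
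differential operator on $\calG$. For $g\in\calD$,
\[
\sum_kh(r_k)|D\phi_k(g)|^2=\sum_{\gamma\in\Gamma_R}
\int h(r)\pr{\pi_r(g^{-1}\gamma g)Dv_r}{Dv_r}d\mu(r).
\]
\end{prop}

\begin{proof}
The function $\sum_{\gamma\in\Gamma}\kappa_h(g^{-1}\gamma g')$ is smooth on
the compact manifold $Y\times Y$ and $\calK$-invariant in each variable, so
its eigenfunction expansion converges in $C^\infty$. For $g,g'\in U$ only
$\gamma\in\Gamma_R$ contribute. By Section \ref{sSph} the expansion reads
\[
\sum_kh(r_k)\phi_k(g')\overline{\phi_k(g)}=\sum_{\gamma\in\Gamma_R}
\int h(r)\pr{\pi_r(\gamma g')v_r}{\pi_r(g)v_r}d\mu(r).
\]
Apply $D$ in $g'$ and $\overline D$ in $g$, and put $g'=g$. We may
differentiate under the integral, because $h$ decays rapidly and the
derivatives of $v_r$ grow polynomially in $r$.
\end{proof}

\subsection{A weight}\label{sWeight}
For $L\geq\frac12$ put $q_L(t)=2(t^2-L^2)/L$. Writing $t=L+s$ with $s$ real,
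we have
\begin{equation}\label{eElem}
|q_L(t)|\leq4|s|(1+|s|),\qquad |t|\leq2L(1+|s|).
\end{equation}

\begin{lem}\label{lWeight}
There are $R>0$, a bounded and rapidly decreasing function $\Psi\geq0$ on
$\bbR$, and admissible functions $w_L$ of one variable and of type $R$, such
that, uniformly in $L\geq\frac12$:
\begin{enumerate}
\item[(i)] $w_L\geq0$ on $\bbR\cup i\bbR$, and $1\ll w_L\ll1$ on
$[L-\frac12,L+\frac12]$;
\item[(ii)] $w_L(t)d\mu_1(t)\leq L\Psi(t-L)dt$ on $[0,\infty)$;
\item[(iii)] $\int w_Ld\mu_1\gg L$ and
$\int q_L^2w_Ld\mu_1\leq\frac1{2d}\int w_Ld\mu_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\psi(t)=\int u(x)e^{itx}dx$, with $u\in C_c^\infty(\bbR)$ real and
even, such that $\psi>0$ on $\bbR$. One example is
$\psi=|\hat f|^2*|\hat f|^2$ for a real $0\neq f\in C_c^\infty(\bbR)$. Let
$\epsilon>0$ be small in terms of $d$. We may assume that
\begin{equation}\label{eNarrow}
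\int_\bbR s^2(1+|s|)^3\psi(s)^2ds\leq\epsilon\int_0^\infty\psi(s)^2ds,
\end{equation}
since on replacing $\psi(s)$ by $\psi(Ts)$ with $T$ large, the left side
becomes $O(T^{-3})$ and the right side is multiplied by $T^{-1}$. Put
\[
w_L(t)=\big(\psi(t-L)+\psi(t+L)\big)^2
=\Big(2\int u(x)\cos(Lx)\cos(tx)dx\Big)^2.
\]
This is admissible, of a type independent of $L$, and the two expressions
give (i). For $t\geq0$ we have $|t+L|\geq|t-L|$. With \eqref{eElem} this
gives (ii) for $\Psi(s)=2(1+|s|)\sup_{|x|\geq|s|}\psi(x)^2$. Integrating
over $t\geq L$ only,
\[
\int w_Ld\mu_1\geq\frac{\tanh(\pi/2)}{2\pi}L\int_0^\infty\psi(s)^2ds.
\]
Finally $w_L(t)\leq2\psi(t-L)^2+2\psi(-t-L)^2$, so by \eqref{eElem},
\begin{align*}
\int q_L^2w_Ld\mu_1&\leq\frac1\pi\int_\bbR q_L(t)^2\psi(t-L)^2|t|dt\\
&\leq\frac{32}\pi L\int_\bbR s^2(1+|s|)^3\psi(s)^2ds.
\end{align*}
Now (iii) follows from \eqref{eNarrow}.
\end{proof}

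Put $w_\bfL(r)=\prod_jw_{L_j}(r_j)$. By (i), $w_\bfL(r_k)\geq0$ for all $k$,
exceptional or not, and $w_\bfL(r_k)\gg1$ for $k\in\calI(\bfL)$. Since
$\pi_r$ is unitary and $\Gamma_R$ is a fixed finite set, Proposition
\ref{pPre} yields
\begin{equation}\label{eBessel}
\sum_{k\in\calI(\bfL)}|D\phi_k(g)|^2\ll\int\norm{Dv_r}^2w_\bfL(r)d\mu(r).
\end{equation}
The implied constant does not depend on $D$, $g$ or $\bfL$.

\subsection{Proof of the mean square bound}
The vector $\phi_{k,n}$ is obtained from $\phi_k$ by a differential operator
whose coefficient depends on $r_k$. We freeze this coefficient at $\bfL$.
Let
\[
c_n(r)=\prod_j\prod_{0\leq l<|n_j|}(2ir_j+1+2l),\qquad
D_n=\frac1{c_n(\bfL)}\prod_j\big(E_j^{\operatorname{sgn}n_j}\big)^{|n_j|},
\]
and $p_n(r)=c_n(r)/c_n(\bfL)$. By \eqref{eRec},
\begin{equation}\label{eDn}
D_{-n}\phi_k=p_n(r_k)\phi_{k,-n},\qquad D_{-n}v_r=p_n(r)v_{r,-n}.
\end{equation}
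The factors of $p_n(r)$ have the form
\[
1+\frac{2i(r_j-L_j)}{2iL_j+1+2l}.
\]
The fraction has modulus at most $|r_j-L_j|/L_j$. When
$|r_j-L_j|\leq\frac12$, its modulus is also at most $1/\sqrt2<\frac34$.

Let $n=(m,\nu)$ and $|\nu|=\sum_{j\geq2}|n_j|$. For $k\in\calI(\bfL)$ these
bounds give
\begin{equation}\label{eWindow}
p_n(r_k)=p_{(0,\nu)}(r_k)\big(1+O_m(L_1^{-1})\big),\qquad
|p_{(0,\nu)}(r_k)|\geq4^{-|\nu|}.
\end{equation}
Together with Lemma \ref{lWeight}(ii), they also give
\[
\frac1{\Pi(\bfL)}\int|p_n|^2w_\bfL d\mu\leq
\prod_j\int_\bbR\Big(1+\frac{|s|}{L_j}\Big)^{2|n_j|}\Psi(s)ds.
\]
The factors with $j\geq2$ are $O_\nu(1)$. The first tends to $\int\Psi$ as
$L_1\to\infty$, \emph{whatever the value of $m$}. Hence
\begin{equation}\label{eMoment}
\limsup_{L_1\to\infty}\frac1{\Pi(\bfL)}\int|p_n|^2w_\bfL d\mu\ll_\nu1.
\end{equation}

Now let $a=\sum_na_n\in\calV_\nu$, a finite sum. For $k\in\calI(\bfL)$ put
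$F_k=\sum_na_nD_{-n}\phi_k$. By \eqref{eDn}, \eqref{eWindow} and property 1,
\[
\pr{F_k}{\phi_k}=\sum_np_n(r_k)S_k(a_n)
=p_{(0,\nu)}(r_k)\big(S_k(a)+O_a(L_1^{-1})\big),
\]
and therefore
\begin{equation}\label{eCS}
|S_k(a)|\leq4^{|\nu|}\norm{F_k}_2+O_a(L_1^{-1}).
\end{equation}
Fix $g\in\calD$ and apply \eqref{eBessel} to the left invariant operator
$D=\sum_na_n(g)D_{-n}$. We have $D\phi_k(g)=F_k(g)$. The $v_{r,n}$ are
orthonormal, so $\norm{Dv_r}^2=\sum_n|a_n(g)|^2|p_n(r)|^2$. Integrating over
$g$, we obtain
\[
\sum_{k\in\calI(\bfL)}\norm{F_k}_2^2\ll
\sum_n\norm{a_n}_2^2\int|p_n|^2w_\bfL d\mu.
\]
Divide by $N(\bfL)\gg\Pi(\bfL)$ and let $L_1\to\infty$. By \eqref{eCS} and
\eqref{eMoment},
\[
\sigma(a)^2\ll_\nu\sum_n\norm{a_n}_2^2=\norm{a}_2^2.
\]
This is property 3. \qed

\appendix
\section{Counting Eigenvalues}
It remains to show that the window holds enough eigenvalues.

\begin{prop}\label{pCount}
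If $L_1$ is sufficiently large, then $N(\bfL)\gg\Pi(\bfL)$, uniformly in
$L_2,\ldots,L_d\geq\frac12$.
\end{prop}

\begin{proof}
The function
\[
h(r)=\Big(1-\sum_jq_{L_j}(r_j)^2\Big)w_\bfL(r)
\]
is admissible of type $R$. For every $k$ the numbers $q_{L_j}(r_{k,j})$ are
real and $w_\bfL(r_k)\geq0$. So if $h(r_k)>0$, then
$|r_{k,j}^2-L_j^2|<L_j/2$ for all $j$. As $L_j\geq\frac12$, this forces
$r_{k,j}^2>0$, and then $|r_{k,j}-L_j|<\frac12$. Thus $h(r_k)\leq0$ for all
$k\notin\calI(\bfL)$, including the exceptional ones. For $k\in\calI(\bfL)$
we have $h(r_k)\leq w_\bfL(r_k)\ll1$. Hence
\[
\sum_kh(r_k)\leq CN(\bfL)
\]
for a constant $C$. On the other hand, integrating Proposition \ref{pPre}
with $D=1$ over $\calD$ gives
\[
\sum_kh(r_k)=\sum_{\gamma\in\Gamma_R}\int_\calD\int h(r)
\prod_j\omega_{r_j}(g_j^{-1}\gamma_jg_j)\,d\mu(r)\,dg.
\]
By Lemma \ref{lWeight}(iii), the term $\gamma=1$ is
\[
\vol(Y)\int h\,d\mu\geq\tfrac12\vol(Y)\int w_\bfL d\mu\gg\Pi(\bfL).
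\]
In each of the finitely many other terms, use Lemma \ref{lWeight}(ii),
\eqref{eElem}, and $|\omega_{r_j}|\leq1$ for $j\geq2$. The term is at most a
constant times
\[
\Pi(\bfL)\int_\calD\int_\bbR|\omega_{L_1+s}(g_1^{-1}\gamma_1g_1)|\,
(1+|s|)^4\Psi(s)\,ds\,dg.
\]
By irreducibility $\gamma_1\neq1$, so $\gamma_1$ fixes at most one point of
$\bbH$. Thus $g_1^{-1}\gamma_1g_1\notin K$ for almost every $g$. By
\eqref{eRL} and dominated convergence, the double integral tends to $0$ as
$L_1\to\infty$. It does not involve $L_2,\ldots,L_d$, so the proposition
follows.
\end{proof}

\end{document}
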